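\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Irr}{\mathrm{Irr}(\mathcal{C})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A converse to the uniqueness theorem for Roberts actions of C$^*$-tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that amenability of a rigid C$^*$-tensor category is necessary, as well as sufficient, for the uniqueness of its approximately inner, centrally free Roberts actions on factors. Every category with countably many simple objects has such an action on a McDuff factor, and every non-amenable one has two inequivalent such actions on the same factor. If the category is graded by a non-amenable group and has one modularly free action on the injective factor of type III$_1$, then it has continuum many.
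\end{abstract}

\section{Introduction}

A subfactor of finite index gives a C$^*$-tensor category of endomorphisms, and it can be rebuilt from the way this category acts. The classification of subfactors therefore leads to two questions about a given category: whether it acts on a given factor, and in how many ways.

For amenable categories both questions have good answers. Hayashi and Yamagami \cite{HY} realized them on injective factors. Using Popa's classification \cite{Po94}, Izumi \cite{Iz17} proved uniqueness on the injective factor of type III$_1$ for finite categories. Masuda \cite{Ma16} extended this to finitely generated strongly amenable categories and asked about all amenable ones. Tomatsu \cite{To} answered with a theorem valid on every properly infinite factor: centrally free actions of an amenable category which are approximately unitarily equivalent are cocycle conjugate.

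For groups, amenability is known to be the exact condition. Jones \cite{Jo83} showed that a non-amenable group has two inequivalent outer actions on the injective factor of type II$_1$, and Brothier and Vaes \cite{BV} found uncountably many. Families of hyperfinite subfactors with a common non-amenable standard invariant appear in \cite{BNP,BV}. These constructions rest on groups and their Bernoulli shifts. A general tensor category has no Bernoulli shift, and two of its actions have no tensor product. It is not even known which categories act on an injective factor; see \cite{Po21,Ki}.

In this paper we prove the converse of Tomatsu's theorem for all categories (Theorem \ref{thm:main}). The main point is a substitute for the Bernoulli shift (Theorem \ref{thm:shift}). In the Longo--Rehren algebra the action is implemented by unitaries, and these unitaries define an action on a relative commutant in any larger algebra. We enlarge the algebra by repeated amalgamated free products, a method going back to Popa \cite{Po93}. As in \cite{Jo83}, the actions are distinguished by their invariant central sequences.

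The factor obtained in this way is not injective. On injective factors we prove that a category graded by a non-amenable group has either no action or continuum many (Theorem \ref{thm:inj}). Here we combine the Longo--Rehren algebra with the rigidity argument of Nicoara, Popa and Sasyk \cite{NPS}, and with the co-induction method of Ioana \cite{Io} and Epstein \cite{Ep}. For the remaining non-amenable categories we do not settle the injective case.

\section{The Longo--Rehren algebra}\label{sec:LR}

We refer to \cite{NT} for C$^*$-tensor categories. Throughout, $\cC$ is rigid, its unit $\one$ is simple, and $\Irr$ is countable. Von Neumann algebras other than ultrapowers have separable preduals, and traces are normal, faithful and semifinite. We write $\cR$ for the injective factor of type II$_1$.

Put $N_{XY}^Z=\dim\cC(Z,XY)$. The category is \emph{amenable} if, for every direct sum $X$ of finitely many simple objects, the matrix $\Gamma_X=(N_{XY}^Z)_{Z,Y}$ on $\ell^2(\Irr)$ has norm $d(X)$. This is equivalent to the F\o lner condition used in \cite{To}, by \cite{HI}.

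We take as objects the finite words in $\Irr$. A unitary tensor functor is determined by its restriction to words, and there it can be made strict. So the following actions are, up to equivalence, the cocycle actions of \cite{To}.

\begin{df}\upshape
(1) A \emph{Roberts action} $\alpha$ of $\cC$ on a properly infinite von Neumann algebra $M$ is a C$^*$-tensor functor into the unital normal endomorphisms of $M$ with $\alpha_{XY}=\alpha_X\alpha_Y$. We denote $t\in\cC(X,Y)$ and its image in the intertwiner space $(\alpha_X,\alpha_Y)$ by the same letter. An action on a factor is \emph{free} if the functor is fully faithful.\\
(2) Actions $\alpha$ on $M$ and $\alpha'$ on $M'$ are \emph{cocycle conjugate} if there are an isomorphism $\Phi\colon M\to M'$ and unitaries $v_X\in M'$ such that
\[
\Ad v_X\circ\Phi\alpha_X=\alpha'_X\Phi,\quad v_{XY}=\alpha'_X(v_Y)v_X,\quad v_Y\Phi(t)=tv_X\quad(t\in\cC(X,Y)).
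\]
(3) An action on $(M,\tau)$ is \emph{balanced} if $\tau\alpha_X=d(X)\tau$ for all $X$.
\end{df}

Fix standard isometries $R_X\in\cC(\one,\bar XX)$ and $\bar R_X\in\cC(\one,X\bar X)$, so that
\[
R_X^*\alpha_{\bar X}(\bar R_X)=\bar R_X^*\alpha_X(R_X)=d(X)^{-1}.
\]
For words we use the product solutions, so that $\bar R_{XY}=\alpha_X(\bar R_Y)\bar R_X$. The standard left inverse of $\alpha_X$ is $\phi_X(x)=R_X^*\alpha_{\bar X}(x)R_X$.

In the rest of this section, $\alpha$ is a free balanced action on a factor $(M,\tau)$ of type II$_\infty$. For simple $X$, the map $\alpha_X\phi_X$ is the only normal expectation onto $\alpha_X(M)$, so it preserves $\tau$. Hence $\tau\phi_X=d(X)^{-1}\tau$ for all $X$.

Let $j\colon M\to P=M^{\mathrm{op}}$ be the canonical antilinear $*$-isomorphism, and put $T=M\otimes P$. We regard $M$ and $P$ as subalgebras of $T$. We use the Longo--Rehren construction \cite{LR} for a countable system of sectors \cite[Appendix A]{KLM}; see \cite{Ma00,Po99} for type II$_1$. It gives a factor $S=S(\alpha)\supset T$ with a faithful normal expectation $E\colon S\to T$. This factor is generated by $T$ and elements $V_X$, $X\in\Irr$, which after normalization satisfy
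\begin{equation}\label{eq:LR}
\begin{gathered}
V_\one=1,\qquad V_Xa=(\alpha_X\otimes j\alpha_Xj^{-1})(a)V_X\quad(a\in T),\qquad E(V_X)=\delta_{X,\one},\\
V_XV_Y=\sum_{Z,t}t\,j(t)V_Z,\qquad V_X^*=d(X)R_X^*\,j(R_X^*)V_{\bar X}.
\end{gathered}
\end{equation}
Here $Z$ runs over $\Irr$ and $t$ over an orthonormal basis of $\cC(Z,XY)$. The inclusion $T\subset S$ depends only on the set of sectors $[\alpha_X]$. In particular, the isomorphism class of $S(\alpha)$ is a cocycle conjugacy invariant.

For a word $X=X_1\cdots X_n$ put $V_X=V_{X_1}\cdots V_{X_n}$. Expanding by \eqref{eq:LR}, we get
\begin{equation}\label{eq:nat}
tV_X=j(t^*)V_Y\qquad(t\in\cC(X,Y)).
\end{equation}
Define
\[
U_X=d(X)^{-1/2}V_X,\qquad W_X=d(X)^{1/2}j(\bar R_X^*)V_X,\qquad \beta_X=j\alpha_{\bar X}j^{-1}.
\]

\begin{lem}\label{lem:W}
$(1)$ The weight $(\tau\otimes\tau)\circ E$ is a trace on $S$, again denoted by $\tau$, and $P'\cap S=M$.\\
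$(2)$ Each $W_X$ is a unitary. For $x\in M$, $p\in P$ and $t\in\cC(X,Y)$,
\[
W_{XY}=W_XW_Y,\quad W_Xx=\alpha_X(x)W_X,\quad pW_X=W_X\beta_X(p),\quad tW_X\in W_YP.
\]
$(3)$ For simple $X$, $U_X$ is an isometry, $W_Xj(R_X)=U_X$ and $W_X^*\bar R_X=U_{\bar X}$.
\end{lem}

\noindent\textbf{Proof.}
(1) Let $X,Y$ be simple and $d=d(X)$. By \eqref{eq:LR},
\[
E(V_XV_Y^*)=\delta_{X,Y}d^{-1},\qquad E(V_Y^*aV_X)=\delta_{X,Y}\,d\,(\phi_X\otimes j\phi_Xj^{-1})(a).
\]
Since $\tau\phi_X=d^{-1}\tau$, we have $\tau(x^*y)=\tau(yx^*)$ for $x=bV_Y$ and $y=aV_X$ with $a,b\in T\cap L^2(T)$. So $\tau$ is a trace.

If $x\in P'\cap S$, then $a=E(xV_X^*)$ satisfies $pa=a\,j\alpha_Xj^{-1}(p)$ for $p\in P$. Slicing and using freeness, we get $a=0$ for $X\neq\one$. Thus $x\in P'\cap T=M$.

(2), (3) The first three relations in (2) follow from \eqref{eq:LR} and the definition of $\bar R_{XY}$. For the fourth, use Frobenius reciprocity to write $t\bar R_X=\alpha_Y(t')\bar R_Y$. By \eqref{eq:nat}, $tW_X$ is a scalar multiple of
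\[
j(\bar R_X^*t^*)V_Y=j(\bar R_Y^*)V_Yj(t'^*)\in W_YP.
\]

It suffices to prove unitarity for simple $X$. By \eqref{eq:nat}, $R_X^*V_{\bar XX}=j(R_X)$, and so
\[
V_X^*j(y)V_X=d\,j(\phi_X(y))\qquad(y\in M).
\]
Taking $y=1$ gives $U_X^*U_X=1$, and taking $y=\bar R_X\bar R_X^*$ gives $W_X^*W_X=1$. The projection $W_XW_X^*$ commutes with $P$, so it lies in $M$ and equals $E(W_XW_X^*)=1$. Finally, the conjugate equations give
\[
W_Xj(R_X)=d^{1/2}j(\bar R_X^*\alpha_X(R_X))V_X=U_X,
\]
\[
W_X^*\bar R_X=d^{3/2}R_X^*\alpha_{\bar X}(\bar R_X)\,j(R_X^*\alpha_{\bar X}(\bar R_X))V_{\bar X}=U_{\bar X}.
\]
\hfill$\Box$

\medskip

Fix a projection $q\in P$ of trace $1$. The next lemma is our way of producing new actions.

\begin{lem}\label{lem:extend}
Let $\tilde S\supset S$ be a von Neumann algebra with a trace $\tau$ extending that of $S$. Put $\tilde M=P'\cap\tilde S$ and $\tilde T=\tilde M\vee P$.\\
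$(1)$ The formula $\tilde\tau(y)=\tau(yq)$ defines a trace on $\tilde M$, and $\tilde T=\tilde M\otimes P$ with the product trace. The trace preserving expectation $E_{\tilde T}$ restricts to $E$ on $S$.\\
$(2)$ The maps $\Ad W_X$ restrict to a balanced Roberts action on $\tilde M$ which extends $\alpha$. We denote it by $\alpha$ too.\\
$(3)$ If $\tilde S=S\vee\tilde M$, then $L^2(\tilde S)\cong L^2(S)\otimes_TL^2(\tilde T)$ as $S$-$\tilde T$ bimodules.
\end{lem}

\noindent\textbf{Proof.}
(1) The weight $\tilde\tau$ is tracial because $q$ commutes with $\tilde M$, and it is semifinite because $M\subset\tilde M$. Uniqueness of the trace on $P$ gives $\tau(yp)=\tilde\tau(y)\tau(p)$ for positive $y\in\tilde M$ and $p\in P$. This gives the tensor splitting. For simple $X\ne\one$, the element $a=E_{\tilde T}(V_X)$ satisfies $ap=j\alpha_Xj^{-1}(p)a$ for $p\in P$, so $a=0$.

(2) Since $W_X^*PW_X\subset P$, we have $W_X\tilde MW_X^*\subset\tilde M$. Let $t\in\cC(X,Y)$ and write $tW_X=W_Yp$. Then for $y\in\tilde M$,
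\[
t\alpha_X(y)=W_YypW_X^*=\alpha_Y(y)t.
\]
The remaining axioms are identities in $M$. Also $\tilde\tau(\alpha_X(y))=\tau(y\beta_X(q))=d(X)\tilde\tau(y)$.

(3) By (1), multiplication defines an isometry from $L^2(S)\otimes_TL^2(\tilde T)$ into $L^2(\tilde S)$. By Lemma \ref{lem:W}(3), $V_X^*\in PW_X^*$, so the range is the closed span of the spaces $PW_X^*L^2(\tilde T)$. The range is invariant under the left action of $S$. It is also invariant under $\tilde M$, because $ypW_X^*=pW_X^*\alpha_X(y)$. It contains $L^2(\tilde T)$, so it is all of $L^2(\tilde S)$. \hfill$\Box$

\medskip

Let $B$ be the commutant of the right action of $T$ on $L^2(S)$. The following criterion is due to Popa \cite{Po99} and Masuda \cite{Ma00} for subfactors of type II$_1$. We include a proof in our setting.

\begin{prop}\label{prop:amen}
If there is a conditional expectation $\Psi\colon B\to S$, not necessarily normal, then $\cC$ is amenable.
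\end{prop}

\noindent\textbf{Proof.}
The $T$-$T$ bimodule $L^2(S)$ is the direct sum of the inequivalent irreducible bimodules generated by the $V_Z$, $Z\in\Irr$. Let $e_Z\in B$ be the corresponding projections. For $f\in\ell^\infty(\Irr)$ put $\hat f=\sum_Zf(Z)e_Z$. Since $T'\cap S=\mathbb C$, the formula $m(f)=\Psi(\hat f)$ defines a state on $\ell^\infty(\Irr)$. For simple $X$ put
\[
p_X(Y,Z)=\frac{N_{XY}^Zd(Z)}{d(X)d(Y)},\qquad (Q_Xf)(Y)=\sum_Zp_X(Y,Z)f(Z).
\]

The operator $U_X^*\hat fU_X$ is a $T$-$T$ bimodule map, so it is scalar on the range of each $e_Y$. For $a\in L^2(T)$, \eqref{eq:LR} gives
\[
\|e_ZV_XV_Ya\|^2=N_{XY}^Zd(Z)\|a\|^2,\qquad \|V_Ya\|^2=d(Y)\|a\|^2.
\]
Therefore $U_X^*\hat fU_X=\widehat{Q_Xf}$.

The operator $b=\hat fW_X\hat gW_X^*$ commutes with $\alpha_X(M)$ and with $P$. Hence $\Psi(b)$ lies in $\alpha_X(M)'\cap M=\mathbb C$, and $\Psi(s^*bs)=\Psi(b)$ for every isometry $s\in S$. By Lemma \ref{lem:W}(3),
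\[
\bar R_X^*b\bar R_X=\hat f\,U_{\bar X}^*\hat gU_{\bar X},\qquad U_X^*bU_X=U_X^*\hat fU_X\,\hat g.
\]
So $m(f\cdot Q_{\bar X}g)=m(Q_Xf\cdot g)$. In other words,
\begin{equation}\label{eq:rev}
m\Bigl(Z\mapsto\sum_Yp_{\bar X}(Z,Y)F(Y,Z)\Bigr)=m\Bigl(Y\mapsto\sum_Zp_X(Y,Z)F(Y,Z)\Bigr)
\end{equation}
for $F(Y,Z)=g(Y)f(Z)$.

The bipartite graph of pairs $(Y,Z)$ with $N_{XY}^Z\neq0$ has degree at most $d(X)^2$. So we can colour the vertices $Y$ with finitely many colours in such a way that the neighbours of each $Z$ have different colours. Splitting by colour, every bounded function on the edges is a finite sum of functions $g(Y)f(Z)$. Thus \eqref{eq:rev} holds for all bounded $F$.

Let $K\subset\Irr$ be finite and $\varepsilon>0$. Approximate $m$ weak$^*$ by probability measures and apply Day's convexity argument. We get a probability measure $\nu$ with
\[
\sum_{Y,Z}|\nu(Y)p_X(Y,Z)-\nu(Z)p_{\bar X}(Z,Y)|<\varepsilon\qquad(X\in K).
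\]
The geometric mean of the two terms is $\sqrt{\nu(Y)\nu(Z)}\,N_{XY}^Z/d(X)$, and it dominates their minimum. Hence $\langle\Gamma_X\sqrt\nu,\sqrt\nu\rangle\geq(1-\varepsilon)d(X)$ for all $X\in K$. This proves amenability. \hfill$\Box$

\section{Central sequences and cocycle conjugacy}\label{sec:main}

Fix a free ultrafilter $\omega$. For a factor $M$, let $M^\omega$ be the Ocneanu ultrapower and $M_\omega\subset M^\omega$ the central sequence algebra. We recall some notions from \cite{MT,To}.

\begin{df}\upshape
Let $\alpha,\alpha'$ be Roberts actions on a properly infinite factor $M$, with standard left inverses $\phi_X,\phi'_X$.\\
(1) $\alpha$ is \emph{centrally free} if it is free and, for simple $X\ne\one$, no non-zero $a\in M$ satisfies $(\alpha_X(y)-y)a=0$ for all $y\in M_\omega$.\\
(2) $\alpha$ is \emph{approximately inner} if each $\alpha_X$ is approximately inner of rank $d(X)$. That is, for $r=\lceil d(X)\rceil$ there are partial isometries $v_1,\dots,v_r\in M^\omega$ with $v_i^*v_i=1$ for $i<r$, $\sum_iv_iv_i^*=1$, and
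\[
v_i\psi^\omega=d(X)(\psi\phi_X)^\omega v_i\qquad(\psi\in M_*).
\]
(3) $\alpha$ and $\alpha'$ are \emph{approximately unitarily equivalent} if for each $X$ there are unitaries $u_n\in M$ with $\|u_n(\psi\phi_X)u_n^*-\psi\phi'_X\|\to0$ for all $\psi\in M_*$.
\end{df}

We put
\[
M_\omega^\alpha=\{y\in M_\omega\mid\alpha_X(y)=y\text{ for all }X\}.
\]
Since $M_\omega$ commutes with $M$, this algebra is a cocycle conjugacy invariant. Our main theorem is the following.

\begin{thm}\label{thm:main}
The following conditions on $\cC$ are equivalent.\\
$\mathrm{(i)}$ $\cC$ is amenable.\\
$\mathrm{(ii)}$ On every properly infinite factor, any two centrally free Roberts actions of $\cC$ which are approximately unitarily equivalent are cocycle conjugate.\\
$\mathrm{(iii)}$ On every factor of type II$_\infty$, any two approximately inner, centrally free Roberts actions of $\cC$ are cocycle conjugate.\\
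$\mathrm{(iv)}$ $M_\omega^\alpha\neq\mathbb C$ for every approximately inner, centrally free Roberts action $\alpha$ of $\cC$ on a McDuff factor $M$ of type II$_\infty$.
\end{thm}

We deduce it from an existence theorem, which also shows that (iii) and (iv) are never vacuous.

\begin{thm}\label{thm:shift}
Every $\cC$ has an approximately inner, centrally free Roberts action $\alpha$ on a McDuff factor $M$ of type II$_\infty$, with $M_\omega^\alpha=\mathbb C$ if $\cC$ is not amenable.
\end{thm}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
The implication (i)$\Rightarrow$(ii) is Tomatsu's classification theorem \cite[\S5]{To}. Approximately inner endomorphisms of equal rank are approximately unitarily equivalent \cite[\S2.3]{To}, which gives (ii)$\Rightarrow$(iii).

Assume (iii), and let $\alpha$ be as in (iv). The action $\alpha\otimes\id$ on $M\otimes\cR\cong M$ is approximately inner and centrally free, and it fixes $\cR_\omega$. It is cocycle conjugate to $\alpha$, so (iv) holds. Finally, (iv)$\Rightarrow$(i) follows from Theorem \ref{thm:shift}. \hfill$\Box$

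\medskip

\noindent\textbf{Proof of Theorem \ref{thm:shift}.}
By \cite{BHP}, which builds on \cite{PS}, $\cC$ is realized as a full subcategory of the bimodules over $L(\mathbb F_\infty)$, with left and right dimensions equal to $d(X)$. So $\cC$ has a free balanced action on $M_0=L(\mathbb F_\infty)\otimes B(\ell^2)$. This factor is full, that is, $(M_0)_\omega=\mathbb C$. Let $T_0=M_0\otimes P\subset S_0$ be its Longo--Rehren inclusion. The objects $P$, $q$ and $W_X$ of \S\ref{sec:LR} stay fixed from now on.

\medskip
\noindent\textit{Step 1: the construction.}
Suppose that $S_k\supset S_0$ has been defined, with a trace extending $\tau$. Put $M_k=P'\cap S_k$ and $T_k=M_k\otimes P$. Form the abstract algebra
\[
M_k^+=qS_kq\otimes\cR,
\]
and embed $M_k$ in it by $y\mapsto yq\otimes1$. This embedding preserves the traces. Define
\[
S_{k+1}=S_k*_{T_k}(M_k^+\otimes P),
\]
the amalgamated free product with respect to the trace preserving expectations. Composing the expectation onto $T_k$ with the trace gives a trace on $S_{k+1}$; see \cite{Ue}. Note that the copy of $qS_kq$ inside $M_k^+$ is different from the corner of the first free factor. The whole algebra $M_k^+$ commutes with $P$, so $M_k^+\subset M_{k+1}$. By induction, $S_k=S_0\vee M_k$.

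Let $S$ be the inductive limit of the $S_k$ with respect to the traces, and put $M=P'\cap S$. The expectation onto $S_k$ maps $M$ onto $M_k$, so $\bigcup_kM_k$ is dense in $M$. By Lemma \ref{lem:extend}, $\alpha_X=\Ad W_X$ is a balanced Roberts action on $M$ which leaves each $M_k$ invariant. We write $\cR_k$ for the tensor factor $\cR$ of $M_k^+$. It commutes with $T_k$.

\medskip
\noindent\textit{Step 2: $M$ is a McDuff factor.}
Suppose that $M_k$ is a factor. The center of $S_k$ lies in $M_k$, so $S_k$ and $D=M_k^+\otimes P$ are factors. As a $D$-$D$ bimodule, $L^2(S_{k+1})\ominus L^2(D)$ has the form
\[
L^2(D)\otimes_{T_k}K\otimes_{T_k}L^2(D).
\]
As an $\cR_k$-$\cR_k$ bimodule it is therefore a multiple of $L^2(\cR)\otimes L^2(\cR)$, and it has no non-zero central vector.

Let $z$ be in the center of $M_{k+1}$. For $\xi\in L^2(T_k)$, the vector $(z-E_D(z))\xi$ is $\cR_k$-central, so it vanishes. Hence $z\in D$. Since $z$ commutes with $M_k^+$ and $P$, it is a scalar. Thus all $M_k$ are factors, and so is $M$. It is of type II$_\infty$ because it contains $M_0$ with the same trace.

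Bounded sequences $y_k\in\cR_k$ are central in $M$, so $M_\omega$ is non-commutative. By \cite[Theorem 2.2.1]{Co}, $M\cong M\otimes\cR$.

\medskip
\noindent\textit{Step 3: $\alpha$ is centrally free.}
Take unitaries $u_k\in\cR_k$ of trace zero, and let $X\neq\one$ be simple. Then $E_{T_k}(u_k)=0$, and $E_{T_k}(W_X)=0$ by Lemma \ref{lem:extend}(1). Freeness over $T_k$ gives
\[
E_{T_k}(u_k^*W_Xu_kW_X^*)=0.
\]
So $\|(\alpha_X(u_k)-u_k)\xi\|^2=2\|\xi\|^2$ for $\xi\in L^2(M_k)$. It follows that
\[
\lim_{k\to\infty}\|(\alpha_X(u_k)-u_k)\xi\|^2=2\|\xi\|^2\qquad(\xi\in L^2(M)).
\]
Thus $u=(u_k)\in M_\omega$ satisfies $(\alpha_X(u)-u)a\neq0$ for every non-zero $a\in M$.

An element $a\in(\id,\alpha_X)$ satisfies $\alpha_X(u)a=au=ua$, so $(\id,\alpha_X)=0$. Also $(\id,\id)=\mathbb C$. By Frobenius reciprocity, $\alpha$ is free.

\medskip
\noindent\textit{Step 4: $\alpha$ is approximately inner.}
The projection $\beta_X(q)\in P$ has trace $d(X)$. Choose partial isometries $w_1,\dots,w_r\in P$, where $r=\lceil d(X)\rceil$, such that
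\[
\sum_iw_iw_i^*=\beta_X(q),\qquad w_i^*w_i=q\quad(i<r),\qquad w_r^*w_r\leq q.
\]
Since $qW_X=W_X\beta_X(q)$, the elements $W_Xw_i$ lie in $qS_kq$. Let
\[
v_i^{(k)}=W_Xw_i\otimes1\in M_k^+\subset M.
\]
These are partial isometries, they are isometries for $i<r$, and $\sum_iv_i^{(k)}v_i^{(k)*}=1$. For $y\in M_k$ we have $v_i^{(k)}y=\alpha_X(y)v_i^{(k)}$.

If $\psi=\tau(h\,\cdot\,)$ with $h\in L^1(M_k)$, then $d(X)\psi\phi_X=\tau(\alpha_X(h)\,\cdot\,)$. Hence
\[
v_i^{(l)}\psi=d(X)(\psi\phi_X)v_i^{(l)}\qquad(l\geq k).
\]
Such functionals are norm dense in $M_*$. So the sequences $(v_i^{(k)})_k$ define the required elements of $M^\omega$.

\medskip
\noindent\textit{Step 5: invariant central sequences.}
Assume that $\cC$ is not amenable. The decomposition of the free product into reduced words gives
\[
L^2(S_{k+1})\ominus L^2(S_k)\cong L^2(S_k)\otimes_{T_k}K_k
\]
for a $T_k$-$S_k$ bimodule $K_k$. By Lemma \ref{lem:extend}(3), this is $L^2(S_0)\otimes_{T_0}K_k$ as an $S_0$-$S_0$ bimodule. Summing over $k$,
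\[
H:=L^2(S)\ominus L^2(S_0)\cong L^2(S_0)\otimes_{T_0}\bigoplus_kK_k.
\]
Let $B$ be the commutant of the right action of $T_0$ on $L^2(S_0)$. Then $B$ acts on $H$. This action extends the left action of $S_0$ and commutes with the right action of $S_0$.

Let $(y_n)$ represent an element of $M_\omega^\alpha$. All limits below are along $\omega$. Consider $\xi=pW_X^*(h\otimes h')$ with $p\in P$, $h\in L^2(M_0)$ and $h'\in L^2(P)$. Then
\[
y_n\xi-\xi y_n=pW_X^*\bigl((\alpha_X(y_n)h-hy_n)\otimes h'\bigr)\to0.
\]
These vectors span a dense subspace of $L^2(S_0)$, so $\|y_n\xi-\xi y_n\|\to0$ for all $\xi\in L^2(S_0)$. The same holds for $E_{S_0}(y_n)\in M_0$, and hence for $z_n=y_n-E_{S_0}(y_n)$.

Define $L_n\colon L^2(S_0)\to H$ by $L_n\xi=z_n\xi$. These maps are uniformly bounded and commute with the right action of $S_0$. So the weak limit
\[
\Psi(b)=\lim L_n^*bL_n\qquad(b\in B)
\]
is a completely positive map from $B$ into $S_0$. For $x\in S_0$ and $\xi\in L^2(S_0)$,
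\[
\|xz_n\xi-z_nx\xi\|\leq\|x\|\,\|z_n\xi-\xi z_n\|+\|x\xi z_n-z_nx\xi\|\to0.
\]
Thus $\Psi$ is an $S_0$-bimodule map, and $\Psi(1)$ is a scalar. If this scalar were positive, a multiple of $\Psi$ would be a conditional expectation, contrary to Proposition \ref{prop:amen}. So $\|z_n\xi\|\to0$ for all $\xi\in L^2(S_0)$.

The sequence $(E_{S_0}(y_n))$ is central in the full factor $M_0$, so it converges strongly to a scalar $\lambda$. Therefore $(y_n-\lambda)h\to0$ for $h\in L^2(M_0)$. Since $(y_n)$ is central and $ML^2(M_0)$ is dense in $L^2(M)$, we get $y_n\to\lambda$ strongly. The same argument applies to $(y_n^*)$. Hence $M_\omega^\alpha=\mathbb C$. \hfill$\Box$

\section{Actions on injective factors}\label{sec:inj}

A \emph{grading} of $\cC$ by a group $G$ is a surjection $\deg\colon\Irr\to G$ with $\deg Z=\deg X\deg Y$ whenever $N_{XY}^Z\neq0$. It extends multiplicatively to words. Following \cite{Ma16}, an action on a factor of type III$_1$ is \emph{modularly free} if its canonical extension \cite{Iz03} to the core is free.

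\begin{thm}\label{thm:inj}
Suppose that $\cC$ is graded by a non-amenable group $G$.\\
$(1)$ If $\cC$ has a free balanced action on the injective factor of type II$_\infty$, then it has continuum many which are pairwise not cocycle conjugate.\\
$(2)$ The same holds for modularly free actions on the injective factor of type III$_1$.
\end{thm}

Fix a free subgroup $\mathbb F_2\subset SL_2(\mathbb Z)$. For $t\in[0,1)$, let $A_t$ be the twisted group von Neumann algebra of $\mathbb Z^2$, generated by unitaries $u_v$ with
\[
u_vu_w=e^{\pi it\det(v,w)}u_{v+w}.
\]
The group $\mathbb F_2$ acts on $A_t$ by $\gamma\cdot u_v=u_{\gamma v}$. By a \emph{$t$-system} in a von Neumann algebra we mean unitaries $u_v$ satisfying the above relation, together with a unitary representation $b$ of $\mathbb F_2$ such that $b_\gamma u_vb_\gamma^*=u_{\gamma v}$. The next lemma is the argument of \cite{NPS}.

\begin{lem}\label{lem:count}
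A factor $Q$ of type II$_1$ contains a $t$-system for at most countably many $t$.
\end{lem}

\noindent\textbf{Proof.}
A $t$-system gives a projective representation $\pi_t(v,\gamma)=u_vb_\gamma$ of $\mathbb Z^2\rtimes\mathbb F_2$. The normal subgroup $\mathbb Z^2$ has the relative property (T) \cite{Bu}. If uncountably many $t$ occur, separability gives $t\neq t'$ with $\pi_t$ and $\pi_{t'}$ as close as we wish in $2$-norm on a Kazhdan set.

Consider the projective representation $\pi(g)\xi=\pi_t(g)\xi\pi_{t'}(g)^*$ on $L^2(Q)$. Then $\Ad\pi$ is a unitary representation on the Hilbert--Schmidt operators, and the projection $e$ onto $\mathbb C1$ is almost invariant. So there is a self-adjoint Hilbert--Schmidt operator $k$ which commutes with $\pi(\mathbb Z^2)$ and satisfies $\|k-e\|<1/2$. Its spectral projection for $(1/2,\infty)$ has rank one, so $\pi(\mathbb Z^2)$ has a common eigenvector. But the commutator of the images of the two generators of $\mathbb Z^2$ is $e^{2\pi i(t-t')}\neq1$. This is a contradiction. \hfill$\Box$

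\begin{lem}\label{lem:coind}
Let $G$ be a countable non-amenable group and $t\in[0,1)$. There is an action $\delta^t$ of $G$ on $\cR$ with the following property. If a von Neumann algebra contains $\cR$ unitally and contains unitaries $w_g$ with $\Ad w_g|_\cR=\delta^t_g$ for all $g\in G$, then it contains a $t$-system.
\end{lem}

\noindent\textbf{Proof.}
By the theorem of Gaboriau and Lyons \cite{GL}, there are a free ergodic probability measure preserving action of $G$ on a standard space $\Omega$ and a free action of $\mathbb F_2$ on $\Omega$ whose orbits are contained in the $G$-orbits. We co-induce $A_t$ as in \cite{Ep}.

By ergodicity, the number of $\mathbb F_2$-orbits in a $G$-orbit is almost everywhere constant. Choose measurable maps $c_i\colon\Omega\to\Omega$, $i\in I$, with $c_0=\id$, such that the points $c_i(x)$ form a transversal for the $\mathbb F_2$-orbits in $Gx$. For $y\in Gx$, the equations
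\[
\gamma_ic_i(x)=c_{\sigma(i)}(y)\qquad(i\in I)
\]
determine a permutation $\sigma$ of $I$ and elements $\gamma_i\in\mathbb F_2$. Let $\vartheta(y,x)$ be the automorphism of $A_t^{\otimes I}$ which sends $a$ in position $i$ to $\gamma_i\cdot a$ in position $\sigma(i)$. Then $\vartheta(z,y)\vartheta(y,x)=\vartheta(z,x)$. So $G$ acts on the injective tracial algebra $A=L^\infty(\Omega,A_t^{\otimes I})$ by
\[
(\delta_gF)(gx)=\vartheta(gx,x)F(x).
\]

The group $\mathfrak S_\infty$ of finite permutations acts on $A^{\otimes\mathbb N}$ by properly outer automorphisms, and ergodically on the center. Hence $A^{\otimes\mathbb N}\rtimes\mathfrak S_\infty\cong\cR$. Let $\delta^t$ be the diagonal action of $G$ on this factor. It extends $\delta$ on the first copy of $A$. We identify $A_t$ with the constant functions in position $0$ of that copy.

Let $s$ be a free generator of $\mathbb F_2$, and let $p_g\in L^\infty(\Omega)$ be the characteristic function of $\{x\mid sx=gx\}$. Both $(p_g)_g$ and $(\delta_g(p_g))_g$ are partitions of unity. For $y=sx$ we have $\sigma(0)=0$ and $\gamma_0=s$, so
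\[
\delta_g(p_ga)=\delta_g(p_g)(s\cdot a)\qquad(a\in A_t).
\]
Therefore $b_s=\sum_gw_gp_g$ is a unitary with $b_sab_s^*=s\cdot a$ for $a\in A_t$. The two unitaries $b_s$ define a representation of $\mathbb F_2$, and we obtain a $t$-system. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:inj}.}
(1) Let $\alpha$ be a free balanced action on a factor $M$ of type II$_\infty$. Define a balanced action on $M\otimes\cR$ by
\[
\alpha^t_X=\alpha_X\otimes\delta^t_{\deg X}.
\]
For simple $X,Y$, the space $(\alpha_X^t,\alpha_Y^t)$ lies in $(\alpha_X,\alpha_Y)\otimes\cR$. So it is zero for $X\neq Y$, and it consists of scalars for $X=Y$. Hence $\alpha^t$ is free. We claim that the map sending $t$ to the isomorphism class of $S(\alpha^t)$ is countable-to-one.

Write $S=S(\alpha^t)\supset M\otimes\cR\otimes P$ and $N=\cR'\cap S$. By Lemma \ref{lem:W}(1), $(M\otimes P)'\cap S=\cR$. Since $N\supset M\otimes P$, it follows that $N$ is a factor on which $\tau$ is semifinite.

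Let $f\in M\otimes P$ be any non-zero finite projection. For $g\in G$, choose a simple $X$ of degree $g$. The unitary $W_X$ implements $\delta^t_g$ on $\cR$, so it normalizes $N$. The projections $f$ and $W_XfW_X^*$ of $N$ have the same trace. So there is $c\in N$ with $c^*c=W_XfW_X^*$ and $cc^*=f$. Then $w_g=cW_Xf$ is a unitary of $fSf$ which implements $\delta_g^t$ on $\cR f$. By Lemma \ref{lem:coind}, $fSf$ contains a $t$-system.

The trace of $f$ was arbitrary, so every non-zero finite corner of $S(\alpha^t)$ contains a $t$-system. The claim now follows from Lemma \ref{lem:count}. Thus the actions $\alpha^t$ fall into continuum many cocycle conjugacy classes. If $M$ is injective, then $M\otimes\cR\cong M$, and (1) follows.

(2) Let $\cR_\infty$ be the injective factor of type III$_1$, and let $\tilde\cR_\infty$ be its core. The canonical extension of a modularly free action on $\cR_\infty$ is a free balanced action $\alpha$ on the injective factor $M=\tilde\cR_\infty$ of type II$_\infty$ \cite[\S2]{Iz03}. Consider the actions $\alpha^t\otimes\id$ on $M\otimes\cR\otimes\cR_\infty\cong\cR_\infty$.

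For a state $\psi$ on $\cR_\infty$, the standard left inverse of $\alpha_X^t\otimes\id$ multiplies the weight $\tau\otimes\psi$ by $d(X)^{-1}$. So the canonical extension is $\alpha^t\otimes\id$ on $M\otimes\cR\otimes\tilde\cR_\infty$, which is free. Hence our actions are modularly free. A cocycle conjugacy between two of them extends to the cores. The proof of (1), applied to $\alpha\otimes\id$ on $M\otimes\tilde\cR_\infty$, shows that the extensions fall into continuum many classes. \hfill$\Box$

\medskip

\noindent\textbf{Remark.}
The proof of (1) uses injectivity only to identify $M\otimes\cR$ with $M$. It therefore applies to the action of Theorem \ref{thm:shift}. So every category graded by a non-amenable group has continuum many inequivalent free balanced actions on a single McDuff factor, with no existence hypothesis.

\medskip

We give two applications.

\begin{exam}\upshape
Let $G$ be a countable group and $c\in H^3(G,\mathbb T)$. The category $\mathrm{Vec}_G^c$ acts freely on $\cR$ by \cite{Jo79,Su}, and hence modularly freely on $\cR_\infty$. If $G$ is amenable, the latter action is unique by \cite{MT,To}. Otherwise Theorem \ref{thm:inj} gives continuum many such actions, for every obstruction $c$.
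\end{exam}

\begin{exam}\upshape
Take a non-amenable standard invariant of an extremal subfactor. Let $\cC$ be its even part and $A$ the Q-system which generates $\cC$. A free balanced action $\alpha$ on $M$ gives an extension $M\subset M_A$ with this standard invariant. An element $y\in M_\omega$ commutes with $M_A$ if and only if $\alpha_A(y)=y$, that is, if and only if $y\in M_\omega^\alpha$.

For the action of Theorem \ref{thm:shift}, the inclusions $M\subset M_A$ and $M\otimes\cR\subset M_A\otimes\cR$ are therefore not isomorphic. Yet they have the same standard invariant and isomorphic smaller factors, and their even parts act approximately innerly and centrally freely.

Suppose next that $\cC$ is graded by a non-amenable group and that the standard invariant comes from a hyperfinite subfactor. An isomorphism of subfactors preserves the set of even sectors, and hence the Longo--Rehren algebra. So the proof of Theorem \ref{thm:inj} gives continuum many non-isomorphic hyperfinite subfactors with this standard invariant.
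\end{exam}

The factor of Theorem \ref{thm:shift} contains corners of Longo--Rehren algebras, with expectation. By Proposition \ref{prop:amen}, these are never injective when $\cC$ is not amenable, whatever action we start from. Theorem \ref{thm:inj} avoids this difficulty, but it says nothing about categories with only amenable gradings, such as the Temperley--Lieb--Jones categories. The following case remains open here.

\medskip

\noindent\textbf{Problem.} Let $\cC$ be non-amenable, and suppose that it has a modularly free Roberts action on the injective factor of type III$_1$. Must it have two such actions which are not cocycle conjugate?

\end{document}
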